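# Completing the classification of partial linear spaces with a primitive rank 3 automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamberg, Devillers, Fawcett and Praeger classified the finite proper partial linear spaces admitting an affine primitive rank 3 group, except for three infinite families of groups, among them the subgroups of $\mathrm{A\Gamma L}_1(q)$. We determine all the invariant proper partial linear spaces in the three excluded cases. We confirm the authors' suspicion that the lines are affine subspaces in all but two examples. We also show that the one-dimensional case contains new infinite families, with unboundedly many isomorphism classes for a single group and a fixed line-size.

## 1. Introduction

A *partial linear space* is a set of points with a family of subsets, called lines, such that every line has at least two points and two points lie on at most one line. It is *proper* if some line has at least three points and some two points are not collinear. All structures here are finite.

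### Known results

Devillers [4, 5] classified the proper partial linear spaces with a primitive rank 3 automorphism group of almost simple or grid type. The remaining type is affine: $G=V{:}G_0$, where $V$ is a vector space over $\mathbb F_p$ and $G_0$ is an irreducible linear group with two orbits $X,Y$ on $V^*=V\setminus\{0\}$. We take $X$ to be the set of points collinear with $0$.

Bamberg, Devillers, Fawcett and Praeger [1, Theorem 1.4] proved that such a space either appears in an explicit list (their Examples 1.1–1.3 and Table 1) or falls under one of three unclassified cases:

* **(a)** $V=F=\mathbb F_{p^d}$ and $G_0\le \Gamma\mathrm L_1(F)$.
* **(b)** $V=F^2$ with $F=\mathbb F_{p^n}$, $G_0\le\Gamma\mathrm L_1(F)\wr S_2$, and $X=F^*\times F^*$.
* **(c)** $V=F^2$ with $F=\mathbb F_{q^3}$, $\mathrm{SL}_2(q)\trianglelefteq G_0\le\Gamma\mathrm L_2(F)$, and $|X|=q(q^2-1)(q^3-1)$.

They solved (c) when $G_0\ge \mathrm{GL}_2(q)\circ F^*$ [1, Proposition 12.2] (see also [3]), and by computer when $q=4$ [1, Example 12.8]. The spaces in (b) with line-size $|F|$ extend to rank 3 translation planes, which are studied in [8, 11]. The later paper [2] describes the classification as satisfactory "except for a few 'hopeless' cases".

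### New results

We settle (a), (b) and (c) with no further hypothesis on $G$.

Maps act on the right. Fix $x\in X$. A *$G$-space* is a $G$-invariant proper partial linear space on $V$ in which $X$ is the set of points collinear with $0$. Its line set is the $G$-orbit of the line $L$ through $0$ and $x$. We call such an $L$ a *$G$-line*, so $G$-spaces correspond bijectively to $G$-lines.

**Theorem A.** *In case (a), the $G$-lines are exactly the following sets.*

* **(A1)** *$xK$, where $K$ is a subfield of $F$ with $|K|>2$ and $xK^*\subseteq X$.*
* **(A2)** *$\{0\}\cup\{xh^j:0\le j\le p^m-2\}$. Here $h\in G_0$, the group $G_{0,x}$ fixes $xh$, and $xf(h)=0$ for a primitive polynomial $f\in\mathbb F_p[Z]$ of degree $m\ge2$.*
* **(A3)** *$\mathbb F_8x+\mathbb F_8(xh)$, of size $64$. Here $p=2$, $\mathbb F_8^*\le G_0\cap F^*$, the field automorphism of $h\in G_0$ induces squaring on $\mathbb F_8$, the group $G_{0,x}$ fixes $xh$, and $xh^2=xh+\gamma x$ with $\gamma^3=\gamma+1$.*

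*Suppose $L$ is a $G$-line of size $k$ that is not of type (A1). Let $u$ be the order of the largest subfield $K$ with $KL=L$. Then one of the following holds.*

1. *$Y$ is a coset of a subgroup of odd prime index $e$ in $F^*$, and the largest divisor of $k-1$ coprime to $u-1$ divides $e-1$.*
2. *The collinearity graph is a Peisert graph, $p=3$, $4\mid d$ and $k=9$.*

If $h:y\mapsto ay^R$ and $f=\sum f_jZ^j$, the equation in (A2) reads $\sum_j f_j\,a^{1+R+\dots+R^{j-1}}x^{R^j}=0$.

In case (b), take $x=(1,1)$. For $a,b\in F^*$ and $\rho,\tau\in\operatorname{Aut}F$, write
$$[a,b;\rho,\tau]_0:(y,z)\mapsto(ay^\rho,bz^\tau),\qquad [a,b;\rho,\tau]_1:(y,z)\mapsto(az^\rho,by^\tau).$$
Maps of the second kind are called *swaps*. If $p=3$ and $n$ is even, let $F'$ be the largest subfield of $F$ of odd degree over $\mathbb F_9$, and let $y\mapsto\bar y$ be its automorphism of order 2.

**Theorem B.** *In case (b), the $G$-lines are exactly the following sets $L$.*

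* **(B1)** *$\{(y,y^\theta):y\in K\}$, where $K$ is a subfield with $|K|>2$, $K^*=\langle\omega\rangle$ and $\theta\in\operatorname{Aut}K$. Here every $[a,a^\theta;\rho,\tau]_\varepsilon\in G_0$ with $a\in\{1,\omega,\omega^2,\omega^3\}$ satisfies $\tau=\rho\theta^{2\varepsilon}$ on $K$.*
* **(B2)** *$\{(y,y\alpha):y\in\mathbb F_9\}$, where $p=3$, $n$ is even, and $\alpha$ is one of the four additive bijections of $\mathbb F_9$ that fix $1$ and are not field automorphisms. Here $G_{0,x}$ stabilises $L$, and for each $r$ in the subgroup $Q_8$ of $\mathrm{GL}_2(3)$, the map $(y,z)\mapsto(yr,z\alpha^{-1}r\alpha)$ on $\mathbb F_9^2$ extends to an element of $G_0$.*
* **(B3)** *$\langle(1,1),(a,b)\rangle_{\mathbb F_3}$, where $p=3$, $n$ is even, $a,b\in F'$ and $a\bar a=-1$. Here $G_{0,x}$ fixes $(a,b)$, and $G_0$ contains a swap $[1+a,1+b;\rho,\tau]_1$ such that $b^\rho=(a-1)/(a+1)$ and $\rho\tau$ induces $y\mapsto\bar y$ on $F'$.*

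In case (c), put $T=\mathrm{GL}_2(q)\circ F^*$ and $\Gamma=T{:}\operatorname{Aut}F$. By [1, §12], $G_0\le\Gamma$, the set $X$ consists of the pairs whose entries are linearly independent over $\mathbb F_q$, and $T$ is regular on $X$. Let $\phi$ be the element of $\Gamma_x$ with field automorphism $y\mapsto y^p$. Put $s=[\Gamma:G_0T]$ and $\nu=[T:G_0\cap T]$.

**Theorem C.** *In case (c), the $G$-lines are exactly the following sets.*

* **(C1)** *$Kx$, where $K$ is a subfield of $F$ with $|K|>2$.*
* **(C2)** *$xE$, where $E$ is a subfield of the matrix ring $\mathrm M_2(q)$ containing the identity matrix, $|E|>2$, and $E$ is normalised by $\phi^{sj}$ with $j=\gcd\bigl(\nu,(q^3-1)/|\det E^*|\bigr)$.*

Together with [1, Theorem 1.4], these give a classification with no excluded groups.

**Main Theorem.** *A proper partial linear space with an affine primitive rank 3 automorphism group $G$ either appears, up to isomorphism, in [1, Examples 1.1–1.3 or Table 1], or has line set $L^G$ with $L$ as in Theorem A, B or C. Conversely, every such $L$ defines a $G$-invariant proper partial linear space.*

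The next statement is suspected in [1, before Corollary 1.7]. It follows from that corollary and Lemma 2.1 below.

**Corollary.** *The lines of such a space are affine subspaces of $V$, except for the two spaces in [1, Table 1] with automorphism groups $3^4{:}M_{10}$ and $3^5{:}M_{11}$.*

The exceptional types are all needed.

**Theorem D.** *Each of the types (A2), (A3), (B2), (B3) gives, for infinitely many $|V|$, lines that are not of type (A1) or (B1). Both alternatives 1 and 2 of Theorem A occur infinitely often.*

*Further, let $k=p^m$ with $m\ge2$, and put $t=(k-1)/(p-1)$. Let $e\equiv1\pmod t$ be a prime with primitive root $p$. For all large $d=j(e-1)$ with $\gcd(j,e-1)=1$, a single group $G\le \mathrm{A\Gamma L}_1(p^d)$ has at least*
$$\frac{p^{d/t}}{4(p-1)d}$$
*pairwise non-isomorphic $G$-spaces of line-size $k$. None of them is isomorphic to a space in [1, Examples 1.1–1.3 or Table 1].*

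For example, one may take $(k,e)=(4,13)$, $(8,29)$, $(9,5)$ or $(25,7)$.

Theorems A–C list the spaces for each given $G$. We do not sort them into isomorphism classes. Their proofs use neither computation nor the classification of finite simple groups.

## 2. Preliminaries

For a prime $\ell$, let $m_\ell$ denote the $\ell$-part of an integer $m$. We use four known facts.

**(F1) Zsigmondy's theorem [14].** If $u,r\ge2$, then some prime divides $u^r-1$ but no $u^j-1$ with $1\le j<r$, unless $(u,r)=(2,6)$, or $r=2$ and $u+1$ is a power of 2. In particular, if $u$ is a power of $p$ and every prime divisor of $u^r-1$ divides $u-1$, then $r=2$ and $u=p$ is a Mersenne prime.

**(F2) Lifting the exponent.** If $R\equiv1\pmod\ell$, with $R\equiv1\pmod 4$ when $\ell=2$, then $(1+R+\dots+R^{j-1})_\ell=j_\ell$. Hence $(p^n-1)_\ell\ge\ell n_\ell$ whenever $\ell\mid p^n-1$. For $p$ odd and $n$ even, $(p^n-1)_2=(p^2-1)_2\,n_2/2\ge4n_2$.

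**(F3) Hilbert's Theorem 90.** Let $g:y\mapsto ay^\tau$ lie in $\Gamma\mathrm L_1(F)$, with $\tau$ of order $t$. Then $g^t$ is multiplication by the norm of $a$ to the fixed field of $\tau$. If $g^t=1$, then $g$ fixes a non-zero element of $F$.

**(F4) Two-orbit groups** ([12, Theorem 3 and Lemma 4]; see also [6]). Suppose a subgroup of $\Gamma\mathrm L_1(F)$ has two orbits on $F^*$. Then either one orbit is a coset of a subgroup of prime index $e$, or the orbits have equal size and define Peisert graphs. In the second case put $e=2$, so that some orbit always has size $|F^*|/e$.

We also use the fact that, for $p\equiv3\pmod4$, an element of order 4 in $\mathrm{GL}_2(p)$ has square $-1$ and has no eigenvector.

The block criterion and the use of $-1$ in the next lemma are standard; see [4] and [1, §2]. The new point is that $-1\in G_0$ in case (b).

**Lemma 2.1.** *In cases (a)–(c), if a $G$-line exists then $-1\in G_0$. A set $L$ is a $G$-line if and only if it is an $\mathbb F_p$-subspace with $|L|\ge3$ and $x\in L^*\subseteq X$, and*
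$$\text{every }g\in G_0\text{ with }xg\in L\text{ stabilises }L.\tag{1}$$
*For such a subspace, (1) holds if and only if $G_{0,L}$ is transitive on $L^*$ and contains $G_{0,x}$.*

*Proof.* For the first claim we may assume that $p$ is odd. In case (c), $-1\in\mathrm{SL}_2(q)$.

In case (a), put $N=G_0\cap F^*$, so that $|G_0|$ divides $|N|d$. If $d$ is odd, then $|N|$ is even because $X=-X$. If $d$ is even, then $|G_0|_2\ge2d_2$ by (F2) and (F4), and again $|N|$ is even.

In case (b), put $N=G_0\cap(F^*\times F^*)$. Then $|F^*|^2$ divides $|G_0|$, which divides $2n^2|N|$. By (F2),
$$|N|_2\ge |F^*|_2^2/(2n_2^2)\ge2.\tag{2}$$
So $N$ contains $(-1,-1)$, $(1,-1)$ or $(-1,1)$. The irreducible group $G_0$ contains a swap, which interchanges the last two by conjugation. Hence $-1\in N$.

Now let $L$ be a $G$-line. Then $|L|\ge3$, and (1) holds because $L$ is the only line through $0$ and $xg$. For $y\in L^*$, the map $v\mapsto y-v$ lies in $G$ and interchanges $0$ and $y$, so it stabilises $L$. Given $w\in L^*$, choose $y\in L\setminus\{0,w\}$; then $-w=(y-w)-y\in L$. Thus $L$ is closed under subtraction.

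Conversely, suppose $L$ has the stated properties. Then the $G_0$-images of $L^*$ partition $X$. So the translates of the $G_0$-images of $L$ are the lines of a $G$-space. The last assertion is immediate from the transitivity of $G_0$ on $X$. ∎

In each of the next three sections, $N$ is a normal subgroup of $G_0$ that is semiregular on $X$. For a subspace $L$ we write
$$k=|L|,\qquad H=G_{0,L},\qquad C=H\cap N,$$
and $H^L$ for the group induced by $H$ on $L$. If $L$ is a $G$-line, then by (1):
$$\text{two vectors of }L^*\text{ in the same }N\text{-orbit are in the same }C\text{-orbit.}\tag{3}$$

## 3. Proof of Theorem A

Let $N=G_0\cap F^*$. The groups $G_0/N$ and $H/C$ are cyclic, of order dividing $d$.

We begin with a calculation for (A3). Suppose $h$ induces squaring on $\mathbb F_8$, and $xh^2=xh+\gamma x$ with $\gamma\in\mathbb F_8^*$. Then
$$xh^3=\gamma x+(1+\gamma^2)\,xh,\qquad (xh)h^3=(\gamma+\gamma^5)x+(1+\gamma^2+\gamma^4)\,xh.$$
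The coefficient matrix has determinant $\gamma^7=1$ and trace $\eta=1+\gamma+\gamma^2+\gamma^4\in\mathbb F_2$. Since $h^3$ is $\mathbb F_8$-linear,
$$h^6+\eta h^3+1=0\ \text{ on }\ \mathbb F_8x+\mathbb F_8(xh),\qquad\text{and}\qquad \eta=1\iff\gamma^3=\gamma+1.\tag{4}$$

### The listed sets are $G$-lines

For (A1), condition (1) is clear.

In (A2), the module $x\mathbb F_p[h]$ is isomorphic to $\mathbb F_p[Z]/(f)$, and $\langle h\rangle$ is transitive on its non-zero vectors. Since $G_{0,x}\le G_{0,xh}=h^{-1}G_{0,x}h$, the element $h$ normalises $G_{0,x}$. Hence $G_{0,x}$ fixes every $xh^j$, and Lemma 2.1 applies.

In (A3), the polynomial $Z^2+Z+1$ has no root in $\mathbb F_8$. By (4), $L$ therefore has dimension 2 over $\mathbb F_8$, the element $h$ has order 9 on $L$, and $h^3$ fixes no 1-space. So $h$ permutes the nine 1-spaces cyclically, and $\langle\mathbb F_8^*,h\rangle$ is transitive on $L^*$. Also $G_{0,x}$ stabilises $L$, so Lemma 2.1 applies.

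### There are no others

Let $L$ be a $G$-line. Let $K=\{\lambda\in F:\lambda L\subseteq L\}$, a subfield containing $C$. Put $u=|K|$ and $r=\dim_KL$. If $r=1$ we have (A1), so assume $r\ge2$.

Write $H=\langle C,h\rangle$. Then $H$ induces a cyclic transitive, hence regular, group on the 1-spaces of $L$ over $K$. An element of $G_{0,x}$ therefore fixes all these 1-spaces, so it acts on $L$ as a scalar. Thus $G_{0,x}$ fixes $L$ pointwise.

Suppose $h$ is $K$-linear. Then $H^L$ is abelian and transitive on $L^*$. By Schur's lemma it is the multiplicative group of a field of order $k$. Any element of $H$ inducing a generator gives (A2).

Suppose instead that $h$ induces an automorphism of order $z>1$ on $K$, and write $u=w^z$. The map $h^z$ is $K$-linear on $L$ and commutes with $h$, so its minimal polynomial has coefficients in $\mathbb F_w$. Each $\langle h^z\rangle$-orbit on $L$ therefore lies in an $\mathbb F_w$-space of dimension at most $r$. Counting 1-spaces gives
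$$\frac{w^{zr}-1}{w^z-1}\le z\,\frac{w^r-1}{w-1}.$$
Hence $w^{(z-1)(r-1)}<2z$, and $(w,z,r)$ is $(3,2,2)$, $(2,2,2)$ or $(2,3,2)$. The first violates the displayed inequality. In the second, $h$ is a 5-cycle on the 1-spaces, while $h^2$ has orbits of length at most 3, which is impossible. So $K=\mathbb F_8$ and $k=64$. This is the exceptional cyclic regular subgroup of $\mathrm{P\Gamma L}_2(8)$ that appears in [7].

The orbits of $\langle h^3\rangle$ on $L^*$ have length at most 3, so $\langle h\rangle$ is not transitive on $L^*$. Thus $C\ne1$, that is, $C=\mathbb F_8^*$. Replacing $h$ by $h^{-1}$ if necessary, we may assume that $h$ induces squaring on $\mathbb F_8$.

Write $xh^2=\beta\,xh+\gamma x$. Then $\beta\gamma\ne0$, since $h$ is a 9-cycle on the 1-spaces. Replacing $h$ by $h\lambda$ with $\lambda\in C$ multiplies $\beta$ by $\lambda^2$, so we may assume $\beta=1$. Since $h^6\ne1$ on $L$, (4) gives (A3).

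### The last assertion

Keep $r\ge2$ and $H=\langle C,h\rangle$, and put $\kappa=|X|/\gcd(|X|,|Y|)$. In the cyclic group $G_0/N$, the stabilisers of $N$-orbits in $X$ and in $Y$ have index $|X|/|N|$ and $|Y|/|N|$ respectively. Hence:
$$\text{an element of }G_0\text{ fixing some }N\text{-orbit on }F^*\text{ has order dividing }\kappa\text{ on }X/N.\tag{5}$$

Let $k^*$ be the largest divisor of $k-1$ coprime to $u-1$. Let $g$ generate the Hall subgroup of $\langle h\rangle$ for the primes dividing $k^*$. Then $\langle g\rangle\cap F^*=\langle g\rangle\cap C=1$, so $g$ fixes a non-zero vector by (F3). Also $g$ has order $k^*$ on $L^*/C$, which embeds in $X/N$ by (3). So $k^*$ divides $\kappa$ by (5).

By (F4), either alternative 1 holds or $\kappa=1$. Assume $\kappa=1$. By (F1), $K=\mathbb F_p$, $k=p^2$, and $p$ is a Mersenne prime. Since $p+1$ divides $|H/C|$, we have $4\mid d$. The group $H^L$ is cyclic of order divisible by 8, so some square $g\in H$ has order 4 on $L$. Being a square, $g$ commutes with a scalar $i\in\mathbb F_{p^2}$ satisfying $i^2=-1$.

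Suppose $i\in N$. Since $(gi)^2$ fixes $x$, the element $gi$ fixes $x+xgi$. So $gi$ either fixes a non-zero vector or maps $x$ to $-x$. In both cases $g$ fixes an $N$-orbit. By (5) and (3), $xg\in xC\subseteq\mathbb F_px$, which is impossible.

Hence $|N|_2=2$ and $|G_0|_2\le2d_2$. But $|F^*|_2=(p+1)d_2$, and $|F^*|/e$ divides $|G_0|$. Therefore $e=2$, $p=3$ and
$$|G_0|_2=2d_2=|X|_2=|Y|_2.$$

So stabilisers in $G_0$ of non-zero vectors have odd order, and $G_0$ contains a 2-element $y\mapsto by^\tau$ with $\tau$ of order $d_2$. By (F3), the norm of $b$ is a non-trivial 2-element of a field of order congruent to 3 modulo 4. It is thus the non-square $-1$, and $b$ is a non-square. So the squares do not form a $G_0$-orbit, and (F4) gives alternative 2. ∎

## 4. Proof of Theorem B

Let $G_1$ be the index 2 subgroup of non-swaps in $G_0$, and let $N=G_0\cap(F^*\times F^*)$. We regard $X$ as a multiplicative group containing $N$. The quotient $G_1/N$ is abelian. The group $G_0$ acts on $X$ by automorphisms followed by translations. So it acts transitively on $\Omega=X/N$, and on the largest $\ell$-group quotient $\Omega_\ell$ of $\Omega$ for each prime $\ell$.

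If $p$ is odd and $n$ is even, let $G_2$ be the subgroup of $\mathbb F_{p^2}$-linear elements of $G_1$. Then $G_1/G_2\le C_2\times C_2$ and $G_0/G_2\le C_2\wr S_2=D_8$.

Let $\ell$ divide $|F^*|$, and let $g=[a,b;\rho,\tau]_0\in G_1$ be an $\ell$-element, with $g\in G_2$ if $\ell=2$. Then $\rho$ and $\tau$ are power maps $y\mapsto y^R$ with $R$ as in (F2). Hence, for $j\ge1$,
$$xg^j=(a^{m},b^{m'})\quad\text{with}\quad m_\ell=m'_\ell=j_\ell.\tag{6}$$

**Lemma 4.1.** *Let $\ell$ be a prime dividing $|F^*|$.*

1. *$G_1$ induces an $\ell$-group on $\Omega_\ell$. If $g\in G_1$ is an $\ell$-element, then the $\ell'$-part of $xg$ lies in $N$.*
2. *If $\ell$ is odd, then $N$ contains every element of $X$ of order $\ell$.*
3. *If $p\equiv3\pmod4$ and $n$ is even, then $N$ contains $(1,-1)$ and all four elements $(\pm i,\pm i)$, where $i^2=-1$.*

*Proof.* 1. The normal subgroup $G_1$ has orbits of equal, hence $\ell$-power, length on $\Omega_\ell$. It induces an abelian group, which is therefore an $\ell$-group. Consequently an $\ell$-element $g$ acts trivially on $\Omega_{\ell_1}$ for each prime $\ell_1\ne\ell$. So the image of $xg$ in $\Omega$ is an $\ell$-element.

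2. A Sylow $\ell$-subgroup of $G_0$ lies in $G_1$ and is transitive on $X/X^\ell$. So it contains some $g=[a,b;\rho,\tau]_0$ in which $b$ is an $\ell$-th power and $a$ is not. Put $j=|F^*|_\ell/\ell$. Then $j\ge n_\ell$ by (F2), so $g^j$ is an $\ell$-element of $N$. By (6), $g^j=(\zeta,1)$ with $\zeta$ of order $\ell$. Conjugating by a swap gives the claim.

3. By (2) and (F2), $|N|_2\ge8$, so $N$ has an element of order 4. If only one of its coordinates has order 4, multiply it by its conjugate under a swap. Thus $N$ contains some $c$ of the form $(\pm i,\pm i)$. It remains to show that $(1,-1)\in N$.

If $[G_1:G_2]=4$, then some element of $G_1$ conjugates $c$ to $c\cdot(1,-1)$, and we are done.

Otherwise $[G_0:G_2]\le4$. Since $p^2\equiv1\pmod8$, the group $G_2$ acts on $X/X^8\cong C_8\times C_8$ by translations, with at most four orbits. This group of translations has order at least 16, so it is non-cyclic and contains all three involutions. Thus $G_2$ contains a 2-element $g=[a,b;\rho,\tau]_0$ in which $b$ is an eighth power, and $a$ is a fourth power but not an eighth power. Put $j=|F^*|_2/8\ge n_2/2$. Then $g^j\in N$, and $g^j=(-1,1)$ by (6). ∎

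### Reduction to Mersenne primes

Let $L$ be a $G$-line. By (1), $C=N\cap L$. We claim that every prime $\ell$ dividing $k-1$ divides $|C|$. For $\ell=2$, this holds because $-1\in C$.

Let $\ell$ be odd. It divides $|F^*|$, since $k-1$ divides $|X|$. A Sylow $\ell$-subgroup $P_0$ of $H_x$ has index $\ell$ in some $\ell$-subgroup $P$ of $H$. For $g\in P$ we have $xg^\ell=x$, so by (6) the $\ell$-part of $xg$ has order dividing $\ell$. Lemma 4.1 gives $xg\in N\cap L=C$. Thus $P\le H_xC$, and $\ell$ divides $|C|$.

The additive span $K_0$ of $C$ is a subring of $F\times F$ contained in $L\subseteq X\cup\{0\}$. It is therefore a field, and $L$ is a vector space over it. If $L$ is itself a subring, then $L=\{(y,y^\theta):y\in K\}$ for some subfield $K$ and some $\theta\in\operatorname{Aut}K$. Otherwise $L\neq K_0$, and (F1) gives
$$K_0=\mathbb F_p,\qquad k=p^2,\qquad p+1\text{ is a power of }2.\tag{7}$$
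Primitive prime divisors are used in a similar way for translation planes in [8, 11].

### Subrings: type (B1)

Let $L=\{(y,y^\theta):y\in K\}$ with $|K|>2$. For $a\in K^*$, the map $[a,a^\theta;\rho,\tau]_\varepsilon$ stabilises $L$ if and only if $\tau=\rho\theta^{2\varepsilon}$ on $K$. So the condition in (B1) is necessary.

Conversely, assume this condition. Then $H$ contains $G_{0,x}$ and $N\cap L$. It suffices to prove that $H$ is transitive on the cyclic group $\Delta=L^*N/N$. For this it suffices to prove transitivity on each image $\Delta_\ell\le\Omega_\ell$.

Identify $\Delta_\ell$ with $\mathbb Z/\ell^j$, so that $(\omega,\omega^\theta)$ corresponds to $1$. Then $H$ acts by maps $z\mapsto Rz+c$, and the orbit of $0$ contains $0,1,2,3$.

Let $\ell$ be odd and $j\ge1$. By Lemma 4.1, the elements of $H\cap G_1$ have $R\equiv1\pmod\ell$. This subgroup has index at most 2, so it cannot fix $0$ modulo $\ell$. Hence one of its elements has $\ell\nmid c$, and this element is a single cycle by (F2).

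Let $\ell=2$; we may assume $j\ge3$. The elements with $R\equiv1\pmod4$ form a subgroup of index at most 2, which acts modulo 4 as a non-trivial group of translations. So one of them has $c\equiv2\pmod4$. By (F2), its cycle through $0$ consists of all even residues. Hence the $H$-orbit of $0$ contains more than half of $\Delta_2$. Since $H$ induces a 2-group, this orbit is all of $\Delta_2$.

### Non-subrings: types (B2) and (B3)

Let $L$ be a $G$-line that is not a subring, so that (7) holds. Since $8$ divides $k-1$, which divides $|F^*|^2$, the degree $n$ is even. Let $P$ be a Sylow 2-subgroup of $H$, and put $P_j=P\cap G_j$ for $j=1,2$.

*No element $g=[a,b;\rho,\tau]_0$ of $P_2$ has order 4 on $L$.* Otherwise $xg^2=-x$, so by (6) the 2-parts of $a$ and $b$ have order 4. Lemma 4.1 then gives $(a,b)\in C\le\mathbb F_p^*$, a contradiction.

A Sylow 2-subgroup of $\mathrm{GL}_2(p)$ is semidihedral of order $4(p+1)$. Let $S$ be a subgroup of it that contains $-1$ and is transitive on the $p+1$ one-dimensional subspaces. Then $S$ has index at most 2. It is not the dihedral maximal subgroup: in that case $S/\langle-1\rangle$ would act regularly, whereas a non-central involution has an eigenvector. Therefore
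$$S\text{ is semidihedral, or is cyclic or generalised quaternion of order }2(p+1).\tag{8}$$
In each of these groups, $\langle-1\rangle$ is the only normal subgroup of exponent 2. Applying this to $S=P^L$ gives $P_2^L=\langle-1\rangle$.

We need one more observation when $p=3$:

(∗) *If $g=[a,b;\rho,\tau]_0\in P_1$ has order 4 on $L$, and both $\rho$ and $\tau$ are non-trivial on $\mathbb F_9$, then $L\subseteq F'\times F'$.*

Indeed, $\rho$ and $\tau$ each generate the Sylow 2-subgroup of $\operatorname{Aut}F$, so $\rho^2$ and $\tau^2$ have fixed field $F'$. The element $-g^2$ fixes $L$ pointwise, and so equals $[1,1;\rho^2,\tau^2]_0$.

**Case 1: $H\cap G_1$ is transitive on $L^*$.** Then (8) applies to $P_1^L$. The group $P_1^L/\langle-1\rangle$ is a quotient of $P_1/P_2\le C_2\times C_2$. So $p=3$, $P_1^L=Q_8$, $P_1/P_2=C_2\times C_2$, and every element of $P_1\setminus P_2$ has order 4 on $L$. By (∗), $L\subseteq F'\times F'$.

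Choose $[a,b;\rho,\tau]_0\in P_1\setminus P_2$ with $\rho$ trivial on $\mathbb F_9$. The 2-element $\rho$ is then trivial on $F'$, so $a^2=-1$. Thus the first projection of $L$ is $\langle1,a\rangle=\mathbb F_9$. By symmetry, so is the second.

Hence $L$ is the graph of an additive bijection $\alpha$ of $\mathbb F_9$ fixing 1, and $\alpha$ is not a field automorphism. The group $P_1$ supplies the maps required in (B2).

**Case 2: $H\cap G_1$ is intransitive on $L^*$.** Then $P\ne P_1$ and $G_{0,x}\le G_1$. So no swap in $G_0$ fixes a vector of $X$.

Suppose a swap $h\in G_0$ satisfies $xh^2=\pm x$. Multiplying $h$ by $(1,-1)\in N$ changes the sign of $h^2$, so we may assume $xh^2=x$. Then $h^2$ fixes $(1,0)$, and $h$ fixes $(1,0)+(1,0)h\in X$, a contradiction.

So every element of $P$ of order at most 4 on $L$ lies in $P_1$. Semidihedral and generalised quaternion groups are generated by elements of order at most 4. By (8), $P^L$ is therefore cyclic of order $2(p+1)$. Since $P^L/\langle-1\rangle$ is a quotient of $P/P_2\le D_8$, we get $p=3$.

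The only subgroup of order 24 in $\mathrm{GL}_2(3)$ is $\mathrm{SL}_2(3)$, which has no element of order 8. So $H^L=P^L=C_8$, and $G_{0,x}$ fixes $L$ pointwise.

Let $h\in P$ be a swap, with field automorphisms $\rho,\tau$. It has order 8 on $L$. Replacing $h$ by $-h$ if necessary, we may assume $h^2+h-1=0$ on $L$. Put $g=-h^2$ and $(a,b)=xg$. On $L$ we have $g^2=-1$ and $h=1+g$.

Both field automorphisms of $g$ equal $\rho\tau$, and $g\notin P_2$. So $\rho\tau$ induces $y\mapsto\bar y$ on $F'$, and $a,b\in F'$ by (∗). From $xg^2=-x$ we get $a\bar a=-1$. Finally,
$$xh=(1+a,1+b),\qquad (a,b)h=(a-1,b-1).\tag{9}$$
Thus $h=[1+a,1+b;\rho,\tau]_1$ and $b^\rho=(a-1)/(a+1)$. This is (B3).

**The converses.** In (B2), the given maps stabilise $L$ and act transitively on $L^*$.

In (B3), we have $a\notin\mathbb F_3$, so $|L|=9$. Also
$$\bigl((1+b)a^\tau\bigr)^\rho=\frac{2a\bar a}{a+1}=\frac{-2}{a+1}=(b-1)^\rho,$$
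so the given swap satisfies (9). It acts on $L$ by the matrix $\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$, which has order 8 and permutes $L^*$ cyclically. In both cases Lemma 2.1 applies. ∎

## 5. Proof of Theorem C

Let $N=G_0\cap T$, so that $G_0/N$ is cyclic. Define $\delta:X\to F^*$ by
$$\delta(y,z)=yz^q-y^qz.$$
For $A\in\mathrm{GL}_2(q)$ and $\mu\in F^*$, we have $\delta(\mu vA)=\mu^{q+1}\det(A)\,\delta(v)$. Also $\delta$ commutes with field automorphisms. So there is a homomorphism $\pi:\Gamma\to\Gamma\mathrm L_1(F)$ that preserves field automorphisms and satisfies $\delta(vg)=\delta(v)\pi(g)$.

Since $\gcd(q+1,q^2+q+1)=1$, we have $\pi(T)=F^*$. Comparing orders gives $\ker\pi=\mathrm{SL}_2(q)\le N$. Hence $\pi(G_0)$ is transitive on $F^*$, the subgroup $\pi(N)=\pi(G_0)\cap F^*$ has index $\nu$ in $F^*$, and $\delta$ identifies $X/N$ with $F^*/\pi(N)$. If $p$ is odd, then $|F^*|_2\ge2|\operatorname{Aut}F|_2$ by (F2), so $-1\in\pi(N)$.

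### Every $G$-line is spanned by $x$ over a field

Let $L$ be a $G$-line. As $G_0/N$ is abelian, an element fixing one $N$-orbit in $X$ fixes them all. With (3), this gives:
$$\text{if }g\in H\text{ and }\pi(g)\text{ fixes a coset of }\pi(N),\text{ then }xg\in xC.\tag{10}$$

**Step 1: every prime $\ell$ dividing $k-1$ divides $|C|$.** Otherwise a Sylow $\ell$-subgroup of $H$ meets $T$ trivially. It is then cyclic, and a generator $g$ has the same order as its field automorphism. By (F3), $\pi(g)$ fixes an element of $F^*$. By (10), $g\in H_xC$. This is impossible, since $|H_xC|_\ell=|H_x|_\ell<|H|_\ell$.

**Step 2: an element $c\in T$ of prime order $\ell$ lies in $\mathrm{GL}_2(q)$ or in $F^*$.** Otherwise $c=A\mu$ with $A$ non-scalar and $\mu\notin\mathbb F_q$. Then $\ell$ divides both $|\mathrm{PGL}_2(q)|$ and $q^2+q+1$, so $\ell=3$ and $3\mid q-1$. The cube root of unity $\det c=\mu^2\det A$ then lies in $\mathbb F_q$. This forces $\mu\in\mathbb F_q$, a contradiction.

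Let $E_1$ and $E_2$ be the additive spans of $C\cap\mathrm{GL}_2(q)$ and $C\cap F^*$. Clearly $E_2$ is a field. If $0\ne A\in E_1$, then $0\ne xA\in L$, so $xA\in X$ and $A$ is invertible. Thus $E_1$ is a field by Wedderburn's theorem. The subspace $L$ is a vector space over each $E_j$.

We claim that $|E_1|=k$ or $|E_2|=k$. Suppose not. By Steps 1 and 2, each prime divisor of $k-1$ divides $|E_1^*|$ or $|E_2^*|$. By (F1), either $k=p^2$ with $p$ a Mersenne prime, or $k=64$.

**Step 3: the Mersenne case is impossible.** Here $E_1=\mathbb F_p$. The 2-elements of $T$ lie in $\mathrm{GL}_2(q)$, so $|C|_2=2$. Since $|C|$ divides $p^2-1$, it divides $p-1$. Each $c\in C$ therefore has an eigenvector in $L^*$ with eigenvalue in $\mathbb F_p$. As $T$ is regular on $X$, we get $C\le\mathbb F_p^*$.

Since 8 divides $|H^L|$, some $g\in H$ has order 4 on $L$. Then $\delta(xg^2)=\delta(-x)=\delta(x)$, so $\pi(g)$ fixes $\delta(x)+\delta(xg)$. Either this element is non-zero, or $\pi(g)$ maps $\delta(x)$ to $-\delta(x)$. In both cases (10) gives $xg\in\mathbb F_px$, a contradiction.

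**Step 4: the case $k=64$ is impossible.** Here $\{|E_1|,|E_2|\}=\{4,8\}$, so neither field contains the other. Hence $E_2\not\subseteq\mathbb F_q$, and $E_1$ does not consist of scalars. It follows that $E_2=\mathbb F_8$, $|E_1|=4$, and $q=2^f$ with $3\nmid f$. Thus $9\nmid q^2-1$. Since $63$ divides $|X|$, we get $3\mid q-1$.

The commuting fields $E_1$ and $E_2$ generate a field of order 64, normalised by $H$. So we may identify $L$ with $\mathbb F_{64}$, with $H$ acting semilinearly. A Sylow 3-subgroup of $H$ is transitive on the three cosets of the cubes. It therefore contains some $g$ acting as $y\mapsto by^R$, with $b$ a non-cube and $R\in\{1,4,16\}$. By (F2), $g^3$ agrees on $L$ with an element $c\in E_1$ of order 3.

Since $|\operatorname{Aut}F|_3=3$, the field automorphism $\psi$ of $g$ fixes $\mathbb F_q$ pointwise, and $g^3\in T$. By regularity, $g^3=c$.

Choose a basis of $\mathbb F_q^2$ in which $c=\operatorname{diag}(\omega,\omega^2)$, with $\omega$ of order 3. As $g$ commutes with $c$, it has the form
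$$(y,z)\mapsto(\mu y^\psi,\lambda\mu z^\psi),\qquad \mu\in F^*,\ \lambda\in\mathbb F_q^*.$$
Now $g^3=c$ gives $\lambda^3=\omega$. So $9\mid q-1$, a contradiction.

Thus $L=xE_1$ or $L=E_2x$.

### Which fields occur

The sets in (C1) clearly satisfy (1). Let $L=xE$, where $E\subseteq\mathrm M_2(q)$ is a field containing the identity matrix and $|E|>2$. Put $D=\det E^*$.

The elements of $\Gamma$ mapping $x$ into $L$ are the elements $\phi^ic$ with $c\in E^*$. The map $A\mapsto xA$ is injective on $\mathrm M_2(q)$. So $\phi^ic$ stabilises $L$ if and only if $\phi^i$ normalises $E$.

Fix $i$. Some $\phi^ic$ lies in $G_0$ if and only if $\pi(G_0)$ has an element with field automorphism $y\mapsto y^{p^i}$ that maps $\delta(x)$ into $\delta(x)D$. Equivalently, $\pi(G_0)$ has an element with this automorphism that fixes the coset $\delta(x)D\pi(N)$.

The cyclic group $G_0/N$ is generated by the automorphism $y\mapsto y^{p^s}$. It acts transitively on $F^*/D\pi(N)$, which has order $j=\gcd(\nu,(q^3-1)/|D|)$. So the exponents $i$ that occur are exactly the multiples of $sj$. Hence (1) holds if and only if $\phi^{sj}$ normalises $E$. ∎

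For $q=4$ there are three subfields in (C1), ten non-scalar fields of order 4 in $\mathrm M_2(4)$, and six of order 16. For $G_0=T$, and for the group with $(s,\nu)=(2,3)$, the condition in (C2) always holds. This gives the 19 lines found by computer in [1, Example 12.8].

## 6. Proof of Theorem D

We use two published results.

* **Katz [10].** If $F=E(\beta)$ has degree $t$ over a finite field $E$, and $\chi$ is a non-trivial multiplicative character of $F$, then $\bigl|\sum_{\lambda\in E}\chi(\beta+\lambda)\bigr|\le(t-1)\sqrt{|E|}$.
* **Skresanov [13, Theorem 1.2].** Apart from finitely many $F$, if $G\le\mathrm{A\Gamma L}_1(F)$ is primitive of rank 3, then the automorphism group of each non-trivial orbital graph of $G$ lies in $\mathrm{A\Gamma L}_1(F)$.

We also use a standard fact. Let $h:y\mapsto ay^\tau$, where $\tau$ has order $t$ and fixed field $E$, and let $h^t=c$. By linear independence of field automorphisms, the $E$-linear map $h$ has minimal and characteristic polynomial $Z^t-c$. So for every monic divisor $f$ of $Z^t-c$ over $E$:
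$$\ker f(h)\text{ has }E\text{-dimension }\deg f,\text{ and }h\text{ has minimal polynomial }f\text{ on it.}\tag{11}$$

### Many spaces of type (A2)

Take $k,t,e,j,d$ as in the theorem, with $j$ large. Put $Q=p^j$ and $F=\mathbb F_{Q^{e-1}}$. Let $N$ be the group of $e$-th powers in $F^*$, and put
$$G_0=N{:}\operatorname{Gal}(F/\mathbb F_Q).\tag{12}$$
As $Q$ is a primitive root modulo $e$, the orbits of $G_0$ are $Y=N$ and $X=F^*\setminus N$, and $G_0$ is regular on $X$. It is irreducible because $N$ lies in no proper subfield.

Let $\xi$ be a primitive element of $\mathbb F_k$, with minimal polynomial $f$ over $\mathbb F_p$, and put $c=\xi^t\in\mathbb F_p^*$. Let $\tau\in\operatorname{Gal}(F/\mathbb F_Q)$ have order $t$ and fixed field $E$. Since $e\nmid|E^*|$, the norm maps $N$ onto $E^*$. So we can choose $h:y\mapsto ay^\tau$ in $G_0$ with $h^t=c$. Put $W=\ker f(h)$, and fix $w\in W^*$.

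Suppose $W\subseteq wF_1$ for an intermediate field $F_1$ with $[F_1:E]=t_1<t$. Then $h^{t_1}$ acts on $W$ as a scalar in $E$, namely the norm of $(wh)/w$ from $F_1$ to $E$. By (11), $\xi^{t_1}=\xi^{pt_1}$, which is false.

An $E$-space is not a union of at most $|E|$ proper subspaces. So some $v\in W$ satisfies $F=E(v/w)$. Apply Katz's bound with $\chi$ of order $e$. It shows that at least $(|E|-(t-1)\sqrt{|E|})/2\ge|E|/4$ of the vectors $v+\lambda w$ with $\lambda\in E$ lie in $X$. Since $E^*\le N$,
$$|W\cap X|\ge|E|(|E|-1)/4.$$

Each $x\in W\cap X$ gives a line $L_x$ of type (A2), and hence a $G$-space. By regularity, the stabiliser of $L_x$ in $G_0$ is $\langle h\rangle$, whose scalars form $\mathbb F_p^*$.

If $x$ and $x'$ give the same space, then the element of $G_0$ mapping $x$ to $x'$ normalises $\langle h\rangle$. A scalar $\mu$ normalising $\langle h\rangle$ satisfies $\mu^\tau/\mu\in\mathbb F_p^*$. So the normaliser in $G_0$ has order at most $(e-1)(p-1)(|E|-1)$. We obtain at least $|E|/(4(e-1)(p-1))$ distinct spaces.

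An isomorphism between two of them is an automorphism of their common collinearity graph. By Skresanov's theorem it lies in $F{:}(N{:}\operatorname{Aut}F)$, which contains $G$ with index $j$. So each isomorphism class contains at most $j$ of these spaces. As $|E|=p^{d/t}$, the stated bound follows.

It remains to compare these spaces with the list in [1]. Suppose an automorphism $y\mapsto by^\rho$ fixes every line through $0$. It maps $\mu L_x$ to $\mu^\rho L_x$, so $\mu^\rho/\mu\in\mathbb F_p^*$ for all $\mu\in N$. If $\rho\ne1$, this gives $|N|\le(p-1)\sqrt{|F|}$, which is false for large $j$. So $\rho=1$, and then $b\in N\cap\langle h\rangle=\mathbb F_p^*$.

In type (A1) and in [1, Example 1.1], by contrast, the automorphisms fixing every line through $0$ are transitive on $L^*$. The large spaces in [1, Examples 1.2 and 1.3] have insoluble automorphism groups, while ours have soluble ones. Finally, [1, Table 1] is finite. So none of our spaces is on the list. They satisfy alternative 1 of Theorem A.

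### Type (A3)

Use the group (12) with $p=2$, $e=19$, $\gcd(j,18)=1$ and $j\ge5$. Then $\mathbb F_8^*\le N$. Let $h$ be the automorphism of $F$ of order 9 that induces $y\mapsto y^{16}$ on $\mathbb F_{2^{18}}$. It lies in $G_0$, induces squaring on $\mathbb F_8$, and has fixed field $E$ of order $Q^2$.

Let $\zeta\in\mathbb F_{2^{18}}$ have order 27, and put $\gamma=\zeta^{12}+\zeta^{-12}$. Then $\gamma^3=\gamma+1$. Both $\zeta$ and $\zeta^{-1}$ satisfy the $E$-linear equation $xh^2=xh+\gamma x$.

Since $h^3$ moves $\zeta^2$, we have $F=E(\zeta^2)$. As $8Q<Q^2$, Katz's bound shows that some $x=\zeta+\lambda\zeta^{-1}$ with $\lambda\in E$ lies in $X$. This gives a line of type (A3).

Its stabiliser $\langle\mathbb F_8^*,h\rangle$ is non-abelian of order 63, so the line is not of type (A2). It is not of type (A1) either, since $\mathbb F_{64}^*\le N$.

### The Peisert case

Let $p=3$ and $4\mid d$. Let $N\le F^*$ be generated by $-1$ and the elements of odd order. Let $\zeta$ generate the Sylow 2-subgroup of $F^*$, let $\tau\in\operatorname{Aut}F$ have order $d_2$, and define $g:y\mapsto\zeta y^\tau$.

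The norm of $\zeta$ is a non-square 2-element of a field of order congruent to 3 modulo 4, so $g^{d_2}=-1$. Thus $G_0=N\langle g\rangle$ has order $|F^*|/2$, and its only involution is $-1$. Vector stabilisers embed in the 2-group $G_0/N$, so they are trivial. Hence $G$ has rank 3. It is primitive because $(3^d+1)/2$ is not a power of 3.

Put $h=g^{d_2/4}$. Then $h^4=-1$, and the primitive polynomial $Z^2+Z-1$ divides $Z^4+1$. By (11), $W=\ker(h^2+h-1)$ has dimension 2 over $E=\mathbb F_{3^{d/4}}$. Each $x\in W^*$ gives a line of type (A2) and size 9, with $X$ the orbit of $x$.

If $d=4$, this line is not $x\mathbb F_9$, because the non-linear elements of $\Gamma\mathrm L_1(9)$ have order at most 4. If $d>4$, then $W$ has at least ten 1-spaces over $E$. Each of the eight equations $xh=\lambda x$ with $\lambda\in\mathbb F_9^*$ holds on at most one of them. So in both cases some line is not of type (A1), and alternative 2 occurs.

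### Types (B2) and (B3)

Let $p=3$ and $n\equiv2\pmod4$, so that $F'=F$.

Let $D$ be the Dickson nearfield group, consisting of the maps $y\mapsto ay$ for non-zero squares $a$ and $y\mapsto a\bar y$ for non-squares $a$. It is regular on $F^*$, and its stabiliser of $\mathbb F_9$ induces $Q_8$. For $G_0=D\wr S_2$, the group $G_{0,x}$ is generated by $(y,z)\mapsto(z,y)$. So both involutions $\alpha$ in (B2) give $G$-lines. For $n=2$ these appear in [1, §13].

Finally, take any $a\in F$ with $a\bar a=-1$; it is a non-square. Put $b=(a-1)/(a+1)$ and
$$h:(y,z)\mapsto\bigl((1+a)z,\ (1+b)\bar y\bigr).$$
Let $N$ be the group of pairs of non-zero squares. By (9), $xh^2=-(a,b)$ and $h^4=-1$. So $h$ is a 4-cycle on $X/N$, and $G_0=N\langle h\rangle$ is regular on $X$. It is also transitive on the non-zero vectors of the two coordinate axes, so $G$ is primitive of rank 3.

Thus $\langle(1,1),(a,b)\rangle_{\mathbb F_3}$ is a $G$-line of type (B3). For $n\ge6$ we may choose $a\notin\mathbb F_9$, and then the line is of neither type (B1) nor type (B2). ∎

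**Remark.** For 2-transitive subgroups of $\mathrm{A\Gamma L}_1(F)$, Kantor [9, Proposition 4.1] showed that only subfield lines occur. Theorem D shows that this fails in rank 3, and Theorem A describes the lines that arise instead.
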